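\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Optimal kernels and constants]{Exponential Sums and Riesz Energies:\\ Optimal Kernels and Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinerberger bounded the low-frequency Fourier energy of a point set from below by a Riesz-type energy. We show that a decreasing kernel can be used in this inequality exactly when it is integrable, and that the inequality then holds in both directions, on every compact manifold. On the torus we find the best constant for all completely monotone kernels: for frequencies in a box in every dimension, and for frequencies in a ball in dimensions 8 and 24. For example, for all $\{x_1,\dots,x_N\}\subset\T^8$, $X>0$ and $s>8$,
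$$\sum_{\|k\|<\sqrt2X}\Big|\sum_{n=1}^Ne^{2\pi i\langle k,x_n\rangle}\Big|^2\geq\Big(\sum_{v\in E_8}\frac1{(1+\|v\|^2)^{s/2}}\Big)^{-1}\sum_{i,j=1}^N\frac{X^8}{(1+X^2\|x_i-x_j\|^2)^{s/2}},$$
and the constant is optimal. The proof uses extremal majorants of the Gaussian whose signs come from a maximum principle.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
For points $x_1,\dots,x_N\in\T^d=\R^d/\Z^d$, not necessarily distinct, write
$$S(k)=\sum_{n=1}^Ne^{2\pi i\langle k,x_n\rangle},\qquad k\in\Z^d.$$
Many lower bounds in discrepancy theory rest on the following estimate, whose one-dimensional form goes back to Cassels.

\begin{lem}[Montgomery \cite{mont}]
For all $\{x_1,\dots,x_N\}\subset\T^2$ and $X_1,X_2\geq0$,
$$\sum_{|k_1|\leq X_1,\ |k_2|\leq X_2}|S(k)|^2\geq NX_1X_2.$$
\end{lem}

Steinerberger \cite{stein} showed that close pairs of points force the sum to be larger:
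\begin{equation}\label{st}
\sum_{\|k\|\leq X}|S(k)|^2\gtrsim\sum_{i,j=1}^N\frac{X^2}{1+X^4\|x_i-x_j\|^4}.
\end{equation}
He also proved a version for boxes in $\T^d$, with a product of kernels $\log(e+r)/(1+r^2)$, and an upper bound with a Gaussian kernel. Bilyk, Dai \& Steinerberger \cite{bds} proved an analogue of \eqref{st} on $\mathbb S^d$ with the kernel $\log(2+r)/(1+r)^{d+1}$. On general manifolds they obtained the diagonal terms up to a logarithm, which Brandolini, Gariboldi \& Gigante \cite{bgg} removed. We ask which kernels can appear in \eqref{st}, and with which constant.

\subsection{Optimal kernels}
Let $\mathcal M$ be a compact connected $d$-dimensional Riemannian manifold without boundary. Let $(\phi_k)$ be an orthonormal basis of eigenfunctions, $-\Delta\phi_k=\lambda_k\phi_k$. We write $\sim$ when both $\lesssim$ and $\gtrsim$ hold.

\begin{thm}\label{t1}
Let $f:[0,\infty)\to[0,\infty)$ be nonincreasing and positive near $0$. If $\int_0^\infty f(r)r^{d-1}dr<\infty$, then for all $\{x_1,\dots,x_N\}\subset\mathcal M$ and $X\geq1$
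$$\sum_{\lambda_k\leq X^2}\Big|\sum_{n=1}^N\phi_k(x_n)\Big|^2\sim_{\mathcal M,f}\sum_{i,j=1}^NX^df\big(X\dist(x_i,x_j)\big).$$
If the integral diverges, then the lower bound fails.
\end{thm}

Thus the exponent $4$ in \eqref{st} can be replaced by any $s>2$, but not by $2$, and the inequality can be reversed. The theorem also contains the lower bounds of \cite{bds,bgg} just described. Its proof is short, and shows that all these energies are comparable to one another. What distinguishes one kernel from another is the constant.

\subsection{Optimal constants}
We start with boxes. Put $\mathbf X=\operatorname{diag}(X_1,\dots,X_d)$.

\begin{thm}\label{t2}
Let $F(v)=\int_{(0,\infty)^d}\exp(-\pi\sum_mt_mv_m^2)\,d\nu(t)$ for a measure $\nu\geq0$, and suppose $0<Z=\sum_{n\in\Z^d}F(n)<\infty$. For all $\{x_1,\dots,x_N\}\subset\T^d$ and $X_1,\dots,X_d>0$,
$$\sum_{|k_1|<X_1,\dots,|k_d|<X_d}|S(k)|^2\geq\frac{X_1\cdots X_d}{Z}\sum_{i,j=1}^N\sum_{n\in\Z^d}F\big(\mathbf X(x_i-x_j+n)\big).$$
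If the $X_m$ are integers, equality holds for the grid $\mathbf X^{-1}\Z^d/\Z^d$.
\end{thm}

One may take $F=(1+\|v\|^2)^{-s/2}$ with $s>d$. One may also take $F=\prod_m(1+v_m^2)^{-s/2}$ with $s>1$, which for $s<2$ decays more slowly than the product kernel of \cite{stein}. Theorem \ref{t2} follows quickly from the one-dimensional majorants of Carneiro, Littmann \& Vaaler \cite{clv}.

Balls, as in \eqref{st}, are much harder. Let $\Lambda$ be the $E_8$ lattice if $d=8$ and the Leech lattice if $d=24$. It is even and self-dual, and its least nonzero squared length is $b=2$ and $b=4$, respectively. The following is our main result.

\begin{thm}\label{t3}
Let $d\in\{8,24\}$. Let $f(u)=\int_{(0,\infty)}e^{-\pi\tau u}d\nu(\tau)$ for a measure $\nu\geq0$, and suppose $0<Z=\sum_{v\in\Lambda}f(\|v\|^2)<\infty$. For all $\{x_1,\dots,x_N\}\subset\T^d$ and $X>0$,
$$\sum_{\|k\|<\sqrt bX}|S(k)|^2\geq\frac{X^d}{Z}\sum_{i,j=1}^N\sum_{n\in\Z^d}f\big(X^2\|x_i-x_j+n\|^2\big).$$
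Equality holds if and only if the points $X(x_i+n)$ form an isometric copy of $\Lambda$, all with the same multiplicity. This occurs for arbitrarily large $X$.
\end{thm}

By Bernstein's theorem, this covers every completely monotone $f$ with $0<Z<\infty$. In Theorems \ref{t2} and \ref{t3} one may keep only the term $n$ that realizes the distance on the torus. The constant $1/Z$ remains optimal, because in the extremal examples the discarded part is a tail of the series $Z$.

\subsection{Majorants of the Gaussian}
Let $g_\tau(v)=e^{-\pi\tau\|v\|^2}$ and let $\widehat M(\xi)=\int M(v)e^{-2\pi i\langle v,\xi\rangle}dv$. Theorem \ref{t3} rests on the following construction.

\begin{thm}\label{t4}
Let $d\in\{8,24\}$ and $\tau>0$. There is a radial Schwartz function $M$ on $\R^d$ such that
$$M(v)\geq g_\tau(v)\ \text{ for all }v,\qquad\widehat M(\xi)\leq0\ \text{ for }\|\xi\|^2\geq b,\qquad\widehat M(0)=\sum_{v\in\Lambda}g_\tau(v).$$
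Both inequalities are strict when the squared length is not an even integer.
\end{thm}

Formally, the limit $\tau\to\infty$ is the Cohn--Elkies problem \cite{ce}. It was solved in these dimensions by Viazovska \cite{via} and by Cohn, Kumar, Miller, Radchenko \& Viazovska \cite{leech}; see Cohen, Cohn \& Viazovska \cite{ccv} for related work on configurations with a spectral gap. Sharp \emph{minorants} of Gaussians were constructed in \cite{univ}, with computer-assisted sign checks.

We use Viazovska's ansatz, a squared sine times a Laplace transform. The boundary value problem it leads to is of the type found in the conformal bootstrap by Maz\'a\v c \& Paulos \cite{mp} and linked to sphere packing by Hartman, Maz\'a\v c \& Rastelli \cite{hmr}. Paulos \cite{paulos} studied a symmetric version with a point source, in order to bound correlators, and rewrote it as an integral equation. Our key observation is that, suitably normalized, the integral operator is positive and sub-Markov. We use neither a computer nor the results of \cite{via,leech,univ}.

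We have not found the best constant for balls in the other dimensions $d\geq2$. There, Theorem \ref{t1} gives the right order and Theorem \ref{t2}, applied to an inscribed cube, gives an explicit constant.
\begin{quote}
\textbf{Open problem.} Does the inequality of Theorem \ref{t3} hold for $d=2$, with $\Lambda$ the hexagonal lattice of covolume one and $b=2/\sqrt3$?
\end{quote}
The planar Cohn--Elkies problem was recently solved using interval arithmetic \cite{oai}. Our maximum principle needs the squared radii to form an arithmetic progression of the right density, and it does not apply in the plane.

\section{Proof of Theorem \ref{t1}}

\subsection{The Idea}
Every integrable kernel counts the pairs at distance at most $1/X$. For the heat kernel, this yields a doubling property in time, which allows us to pass to a sharp cutoff. The last step is a standard Tauberian argument \cite{dhs}. Let
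$$P(X)=X^d\,\#\{(i,j):\dist(x_i,x_j)\leq1/X\}.$$

\begin{lemma}\label{count}
If $\int_0^\infty f(r)r^{d-1}dr<\infty$, then $\sum_{i,j}X^df(X\dist(x_i,x_j))\sim P(X)$ for $X\geq1$.
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1]$ with $f(r_0)>0$. Partition $\mathcal M$ into the Voronoi cells $Q$ of a maximal $r_0/(2X)$-separated set. Each cell has diameter at most $r_0/X$ and volume $\gtrsim X^{-d}$. So there are $\lesssim(1+r)^d$ cells within distance $r/X$ of a given one, and summing dyadically gives $\sum_{Q'}f(X\dist(Q,Q'))\lesssim1$. If $Q$ contains $n_Q$ points, then $2n_Qn_{Q'}\leq n_Q^2+n_{Q'}^2$ yields
$$f(r_0)\sum_Qn_Q^2\leq\sum_{i,j}f(X\dist(x_i,x_j))\lesssim\sum_Qn_Q^2.$$
The same estimates hold, with the same cells, for the indicator function of $[0,1]$.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Sigma$ be the left-hand side, let $p_t$ be the heat kernel, and put
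$$E(t)=\sum_ke^{-t\lambda_k}\Big|\sum_n\phi_k(x_n)\Big|^2=\sum_{i,j}p_t(x_i,x_j).$$
For $t\leq1$ the kernel $p_t$ lies between two Gaussians of the form $Ct^{-d/2}e^{-c\dist^2/t}$ \cite{ly}. Lemma \ref{count} gives $E(X^{-2})\sim P(X)$ for $X\geq1$. We have $P(\sqrt2X)\leq2^{d/2}P(X)$, and $E(t)\sim N^2$ for $t\geq1/2$. Hence there is $C\geq1$ with $E(t/2)\leq CE(t)$ for all $t>0$. For $t=2\log(2C)X^{-2}$ we obtain
$$E(t)\leq\Sigma+e^{-tX^2/2}E(t/2)\leq\Sigma+E(t)/2.$$
Thus $E(X^{-2})\lesssim E(t)\leq2\Sigma\leq2eE(X^{-2})$, and Lemma \ref{count} gives the first claim.

For the second, choose the points independently and uniformly, divide by $N^2$, take expectations and let $N\to\infty$. The left-hand side tends to $1/\operatorname{vol}(\mathcal M)$. The limit of the right-hand side is $\gtrsim\int_0^{cX}f(r)r^{d-1}dr$, which is unbounded in $X$.
\end{proof}

\section{Proof of Theorem \ref{t2} and Theorem \ref{t3}}

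\subsection{The Idea}
Suppose that $M\geq g\geq0$, that $M$ is even, and that $\widehat M\leq0$ outside a set $U$. Then $\widehat M\leq\widehat M(0)$ everywhere, and Poisson summation gives
\begin{equation}\label{poisson}
\begin{split}
\det\mathbf X\sum_{i,j,n}g(\mathbf X(x_i-x_j+n))&\leq\det\mathbf X\sum_{i,j,n}M(\mathbf X(x_i-x_j+n))\\
&=\sum_k\widehat M(\mathbf X^{-1}k)|S(k)|^2\leq\widehat M(0)\sum_{\mathbf X^{-1}k\in U}|S(k)|^2.
\end{split}
\end{equation}
We apply this to Gaussians and integrate against $\nu$.

\subsection{The proofs}
\begin{proof}[Proof of Theorem \ref{t2}]
By \cite[Theorem 3]{clv}, for each $t>0$ the function $G(v)=e^{-\pi tv^2}$ on $\R$ has the majorant
$$M_t(v)=\frac{\sin^2\pi v}{\pi^2}\sum_{n\in\Z}\Big(\frac{G(n)}{(v-n)^2}+\frac{G'(n)}{v-n}\Big)=O\big((1+|v|)^{-2}\big).$$
It satisfies $\widehat M_t(0)=\sum_nG(n)$, and $\widehat M_t$ vanishes outside $(-1,1)$. Apply \eqref{poisson} to the product $\prod_mM_{t_m}(v_m)$, as considered in \cite{gkm}, with $U=(-1,1)^d$. Integration against $\nu$ gives the inequality. For the grid, $N=X_1\cdots X_d$ and both sides equal $N^2$.
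\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}, assuming Theorem \ref{t4}]
Apply \eqref{poisson} with all $X_m=X$, $g=g_\tau$ and $U=\{\|\xi\|^2<b\}$, and integrate against $\nu$. This proves the inequality. If the points $X(x_i+n)$ form a copy of $\Lambda$ with multiplicity $m$, then $N=mX^d$ and both sides equal $N^2$. Such points exist whenever a rotated copy of $X\Lambda$ lies in $\Z^d$. This holds for $X\in\sqrt2\,\mathbb N$ if $d=8$ and for $X\in\sqrt8\,\mathbb N$ if $d=24$ \cite{cs}.

Now suppose that equality holds, and translate so that $x_1=0$. Then \eqref{poisson} is an equality for some $\tau$. Its first step shows that all squared distances between the points $X(x_i+n)$ are even integers. These points therefore generate an even lattice $\Lambda'\supset X\Z^d$. Since $M>0$, we have $\widehat M(\xi)<\widehat M(0)$ for $\xi\neq0$. So the last step of \eqref{poisson} shows that, for $\xi\in X^{-1}\Z^d$,
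$$S(X\xi)\neq0\quad\Longrightarrow\quad\|\xi\|^2\in\{0,b,b+2,b+4,\dots\}.$$
The function $S(X\xi)$ is periodic under the dual lattice $(\Lambda')^*$, on which it equals $N$. Hence $(\Lambda')^*$ is even too, so $\Lambda'$ is even and self-dual with least squared length at least $b$. This characterizes $\Lambda$ \cite{cs}. Finally, if $S(X\xi)\neq0$, then all vectors of $\xi+\Lambda'$ have even squared length, which forces $\xi\in(\Lambda')^*$. So the configuration, with its multiplicities, is invariant under $\Lambda'$.
\end{proof}

\section{Proof of Theorem \ref{t4}: the construction}

\subsection{The Idea}
Let $u$ denote the squared length of the variable. We look for $M-g_\tau$ and $-\widehat M$ in the form $1-\cos\pi u$ times a Laplace transform of a positive function. Cauchy's theorem reduces this to finding a holomorphic function on a slit plane whose real part on the slit is a weighted sum of two of its other values. The weights are positive and add up to less than one, so iteration produces a positive solution. This settles $d=8$. For $d=24$ the Laplace transform diverges when $u<2$, and that range is treated in \S5.

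\subsection{A boundary value problem}
Put $a=b-2$, so that $a+b=d/4$. Let $\Omega=(\mathbb C\cup\{\infty\})\setminus[0,1]$. Functions $h$ will be holomorphic in $\Omega$ and real on $\R\setminus[0,1]$. For $0<x<1$ we denote by $h(x)$ the limit from above, and we write
$$w=1-x,\qquad y=-x/w,\qquad\mathcal Rh(x)=w^{b+1}h(y)+x^{a+1}h(1/x).$$

\begin{lemma}\label{solve}
Let $\sigma$ be real analytic on $(0,1)$, with $0\leq\sigma\lesssim\sqrt{xw}$ and $|\sigma'|\lesssim1/(xw)$. There is a bounded $h$, nonnegative on $\R\setminus[0,1]$, which continues analytically across $(0,1)$ from above and satisfies $\re h=\mathcal Rh+\sigma$ on $(0,1)$.
\end{lemma}

\begin{proof}
For bounded real $\psi$ on $(0,1)$ let
$$\mathcal P\psi(\zeta)=\frac{\sqrt{\zeta(\zeta-1)}}{\pi}\int_0^1\frac{\psi(x)}{\zeta-x}\,\frac{dx}{\sqrt{xw}},$$
where the root is asymptotic to $\zeta$ at infinity. Under the Joukowski map this is the Schwarz integral of the disk. So $\mathcal P1=1$, and $\re\mathcal P\psi$ is the bounded harmonic function with boundary values $\psi$ on both sides of the slit. The operator $T=\mathcal R\mathcal P$ preserves positivity, and
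$$T1=w^{b+1}+x^{a+1}\leq w^2+x=1-xw.$$
By telescoping, $\sum_{n\geq0}T^n[xw]\leq\sum_{n\geq0}T^n(1-T1)\leq1$. Bounding $|\zeta-x|$ from above in the integral gives
$$T[xw]\geq\tfrac18\big(w^{b+1}\sqrt x+x^{a+1}\sqrt w\big)\gtrsim\sqrt{xw}\gtrsim\sigma.$$
Hence $\psi=\sum_{n\geq0}T^n\sigma$ is bounded and nonnegative, and $\psi=T\psi+\sigma$. Take $h=\mathcal P\psi$. Then $\psi=\mathcal Rh+\sigma$ is real analytic, so $h$ continues across $(0,1)$ by Schwarz reflection.

It remains to bound $h$ near $0$ and $1$. The functions $x\mapsto h(1/x)$ and $w\mapsto h(1-1/w)$ are holomorphic in the unit disk and have bounded real part. The gradient estimate for harmonic functions gives $|\psi'|\lesssim1/(xw)$. For $s=|\zeta|\leq1/4$ it follows that $|\psi(x)-\psi(s)|\lesssim|x-s|/(x+s)$. Since $|\zeta-x|\geq|x-s|$,
$$|h(\zeta)-\psi(s)|\lesssim\sqrt s\int_0^1\frac{dx}{(x+s)\sqrt{xw}}\lesssim1.$$
The argument near $1$ is the same.
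\end{proof}

Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta functions, with $\theta_3(z)=\sum_ne^{\pi in^2z}$, and let $\lambda=\theta_2^4/\theta_3^4$. Put $x_\tau=\lambda(i\tau)\in(0,1)$ and
$$G(\zeta)=\frac{\sqrt{\zeta(\zeta-1)}}{\zeta-x_\tau},\qquad\text{so that}\qquad G(y)=\frac{\sqrt x}{x+x_\tau w},\quad G(1/x)=\frac{\sqrt w}{1-x_\tau x}.$$
We have $\re G(x)=0$ for $x\neq x_\tau$. Add to $G$ the solution from Lemma \ref{solve} with $\sigma=\mathcal RG$. Let $h_\tau$ be a positive multiple of the sum, to be fixed below. Then $h_\tau>0$ on $\R\setminus[0,1]$, and $\re h_\tau=\mathcal Rh_\tau$ except at the pole $x_\tau$.

When $d=24$ we also need, for $n=4,6,8$, the functions
$$K_n(\zeta)=W^{(n-4)/2}\int_0^1\frac{s^n\,ds}{\sqrt{(1-s)(1-sW)}},\qquad W=\frac1{1-\zeta}.$$
At $\zeta=y$ we have $W=w$. At $\zeta=x$ we have $W=1/w$, and only $s<w$ contributes to the real part. The substitution $s\mapsto ws$ gives
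\begin{equation}\label{K1}
\re K_n(x)=w^5K_n(y).
\end{equation}
The integral also shows that $K_n=O(|1-\zeta|^{(5-n)/2})$ as $\zeta\to1$, and that $K_8\sim(\zeta-1)^{-3/2}$ as $\zeta\downarrow1$ along the real axis. Moreover, $W^{5/2}K_n$ is the Legendre function of the second kind $Q_n(1+2\e)$, and \cite[\S14.7]{dlmf}
\begin{equation}\label{K2}
Q_n(1+2\e)=\sum_{j=0}^n\binom nj\binom{n+j}j\e^j(\ell-H_n+H_j).
\end{equation}
Here $H_j=1+\frac12+\dots+\frac1j$ and
$$\e=\frac{(1-\sqrt W)^2}{4\sqrt W},\qquad\ell=\log\frac{1+\sqrt W}{1-\sqrt W}.$$
In particular, $K_n$ continues across $(0,1)$, and $K_n=\log(1/|\zeta|)+O(1)$ near $0$. Since
$$K_4(1/x)=\sqrt w\int_0^1\frac{s^4\,ds}{\sqrt{(1-s)(w+sx)}},$$
Lemma \ref{solve} applies to $\sigma=x^3K_4(1/x)$. Let $h_\infty$ be $K_4$ plus the resulting solution. By \eqref{K1}, $\re h_\infty=\mathcal Rh_\infty$.

Call $h\neq0$ \emph{admissible} if
$$h=\kappa h_\tau+\kappa_1h_\infty+\kappa_2K_4,\qquad\kappa,\kappa_1,\kappa_2\geq0,$$
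where the last two terms are absent if $d=8$. Put $h^\circ=h-\kappa_2K_4$. Then $h$ is bounded near $1$ and is $O(\log(1/|\zeta|))$ near $0$. On $\R\setminus[0,1]$ we have $h>0$ and $0\leq h^\circ\leq h$. For $x\neq x_\tau$,
\begin{equation}\label{bvp}
\re h(x)=w^{b+1}h(y)+x^{a+1}h^\circ(1/x).
\end{equation}

\subsection{Passing to $\R^d$}
The function $\lambda$ maps the ideal triangle
$$\mathcal D=\{z:\im z>0,\ 0<\re z<1,\ |z-\tfrac12|>\tfrac12\}$$
conformally onto the upper half-plane. Its sides are parametrized by $it$, $1+it$ and $z_t=it/(1+it)$, where $t>0$. From now on $x=\lambda(it)$. The classical transformation laws give
\begin{align*}
\lambda(1+it)&=y,&\theta_3(1+it)^4&=w\,\theta_3(it)^4,\\
\lambda(z_t)&=1/x,&\theta_3(z_t)^4&=(1+it)^2x\,\theta_3(it)^4.
\end{align*}
For admissible $h$ define
\begin{gather*}
\Phi(z)=\frac{\theta_3(z)^{4-d}\,h(\lambda(z))}{\lambda(z)^a(1-\lambda(z))^b},\\
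A(t)=\theta_3(it)^{4-d}x^{-a}w\,h(y),\qquad B(t)=\theta_3(it)^{4-d}xw^{-b}h(1/x).
\end{gather*}
Define $B^\circ$ like $B$, with $h^\circ$ in place of $h$. Then $A,B>0$ and $0\leq B^\circ\leq B$. By \eqref{bvp},
\begin{equation}\label{sides}
\Phi(1+it)=A(t),\quad\Phi(z_t)=(1+it)^{2-d/2}B(t),\quad\re\Phi(it)=A(t)+B^\circ(t),
\end{equation}
the last for $t\neq\tau$. On the slit $\sqrt{\zeta(\zeta-1)}=i\sqrt{xw}$, and $\lambda'(i\tau)\in i(0,\infty)$. So we can normalize $h_\tau$ in such a way that $\Phi$ has residue $\kappa/\pi$ at $i\tau$.

The standard expansions of the theta functions at the cusps give the following bounds in $\mathcal D$:
\begin{itemize}
\item at $\infty$: $\Phi(z)=O(|z|e^{\pi a\im z})$ and $B(t)=O(e^{-\pi t})$;
\item at $0$: $\Phi(z)=O(|z|^{d/2-2}e^{\pi b\im(-1/z)})$ and $B(t)=O(t^{d/2-2}e^{\pi b/t})$;
\item at $1$: $\Phi(z)=O(1)$, and $A(t)=O(e^{-\pi/t})$ as $t\to0$.
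\end{itemize}

\begin{lemma}\label{fourier}
For every admissible $h$ there is a real radial Schwartz function $p$ on $\R^d$, analytic in $u$, such that
\begin{align}
p&=(1-\cos\pi u)\int_0^\infty A(t)e^{-\pi tu}dt&&(u>a),\label{p}\\
\widehat p+\kappa\widehat{g_\tau}&=\int_0^\infty\big(B(t)\cos\pi u-B^\circ(t)\big)t^{-d/2}e^{-\pi u/t}dt&&(u>b).\label{phat}
\end{align}
Moreover, $(1-\cos\pi u)\int_0^\infty B(t)t^{-d/2}e^{-\pi u/t}dt\to0$ as $u\downarrow b$.
\end{lemma}

\begin{proof}
Let $e_z=e^{\pi izu}$, so that $\widehat{e_z}=(i/z)^{d/2}e_{-1/z}$. Fix $t_1>\max(1,\tau)$. Let $\Gamma$ be the polygonal path from $it_1$ through $1+it_1$ to $1$, and define
$$p=\int_0^{t_1}A(t)e_{it}\,dt-\int_{t_1}^\infty B^\circ(t)e_{it}\,dt+\im\int_\Gamma\Phi(z)e_z\,dz.$$
The Schwartz seminorms of $e_z$ grow at most polynomially in $|z|$ and $1/\im z$. By the bounds above, $p$ is a Schwartz function and we may take the Fourier transform under the integrals. Also, $p$ extends holomorphically to $\re u>-1$.

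If $u>a$, push the horizontal part of $\Gamma$ to infinity. By \eqref{sides}, the last term becomes
$$\int_{t_1}^\infty(A+B^\circ)e_{it}\,dt-\cos\pi u\int_0^\infty Ae_{it}\,dt,$$
which gives \eqref{p}.

If $u>b$, then $\Phi\widehat{e_z}$ decays at the cusp $0$ and is bounded at the cusp $1$. In the formula for $\widehat p$ we may therefore move $\Gamma$ onto the other part of $\partial\mathcal D$. The new path runs down the imaginary axis, passes to the right of $i\tau$ on a small half-circle, and then follows the arc $z_t$. The imaginary axis and the half-circle contribute
$$-\int_0^{t_1}(A+B^\circ)\widehat{e_{it}}\,dt-\kappa\widehat{g_\tau}.$$
On the arc, $-1/z_t=-1+i/t$, $i/z_t=(1+it)/t$ and $dz=i(1+it)^{-2}dt$. Hence
$$\Phi(z)\widehat{e_z}\,dz=ie^{-\pi iu}B(t)t^{-d/2}e^{-\pi u/t}dt,$$
and \eqref{phat} follows. The integral in the last claim is $O(1/(u-b))$ as $u\downarrow b$, while $1-\cos\pi u$ vanishes to second order at $b$.
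\end{proof}

Suppose now that $\kappa=1$ and $\kappa_2=0$, and put $M=g_\tau+p$. Then $B^\circ=B$, and
$$\widehat M=-(1-\cos\pi u)\int_0^\infty B(t)t^{-d/2}e^{-\pi u/t}dt\qquad(u>b).$$
So $\widehat M$ has the required sign, and it vanishes on $\Lambda\setminus\{0\}$. Theorem \ref{t4} will follow if we can arrange that
\begin{equation}\label{goal}
p=0\ \text{ on }\Lambda,\qquad p>0\ \text{ whenever }u\notin2\Z,
\end{equation}
since Poisson summation then gives $\widehat M(0)=\sum_\Lambda\widehat M=\sum_\Lambda M=\sum_\Lambda g_\tau$.

\begin{proof}[Proof of Theorem \ref{t4} for $d=8$]
Take $h=h_\tau$. Here $a=0$ and $A$ is positive and bounded. So \eqref{p} holds for all $u>0$ and shows that $p=O(u)$ as $u\to0$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{t4}: dimension 24}

\subsection{The Idea}
Now $(a,b)=(2,4)$ and $A$ grows exponentially. We will add a multiple of $h_\infty$ to $h_\tau$ so that $p(0)=0$. To obtain $p>0$ for $0<u<2$, we show that $A$ lies above its exponentially growing part. This is done by comparing $h$ with Legendre functions, through a second use of the maximum principle. We write $q=e^{-2\pi t}$, and we define $\Phi$ and $A$ for $h=K_n$ by the same formulas as before.

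\begin{lemma}\label{expand}
If $h$ is admissible or $h=K_n$, there are real $\alpha,\beta,\gamma$ such that
$$256\,\Phi(z)=(\alpha L+\beta)e^{-2\pi iz}+16\gamma L+O(1),\qquad L=\frac{\pi(z-1)}i-\log4,$$
as $\im z\to\infty$ with $0\leq\re z\leq1$.
\end{lemma}

\begin{proof}
For large $\im z$, reflection in $\re z=1$ extends $\Phi$ to $0\leq\re z\leq2$, with $\Phi(2+it)=\overline{\Phi(it)}$. By \eqref{sides},
$$\Phi(z+2)-2\Phi(z+1)+\Phi(z)=2B^\circ(t)\qquad(z=it).$$
For $h=K_n$ this holds with $B^\circ=0$, by \eqref{K1}. Since $h^\circ$ is holomorphic at infinity, $B^\circ(t)=\sum_{n\geq1}\rho_ne^{-\pi nt}$ for large $t$. Let
$$\Psi(z)=\Phi(z)-\frac12\sum_{n\text{ odd}}\rho_ne^{\pi inz}-z^2\sum_{n\text{ even}}\rho_ne^{\pi inz}.$$
The second difference of $\Psi$ vanishes on the imaginary axis. So $\Psi_1(z)=\Psi(z+1)-\Psi(z)$ and $\Psi_2=\Psi-z\Psi_1$ extend to $1$-periodic holomorphic functions. They are $O(|z|^2e^{2\pi\im z})$, and hence are Laurent series in $e^{2\pi iz}$ with at most simple poles. This gives the expansion. The coefficients are real because $A$ is real.
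\end{proof}

The coefficients $\alpha,\beta,\gamma$ are linear in $h$. From now on $z=1+it$, so that $L=\pi t-\log4=\frac12\log(1/(16q))$, and $\e,\ell$ are evaluated at $W=w$. The product formulas for the theta functions give
\begin{equation}\label{J}
w^{5/2}h(y)=(\theta_2^8\theta_3^6\theta_4^6)(it)\,A(t)=256\,qVA(t),\quad V=\prod_{n\geq1}(1-q^n)^{16}(1-q^{2n})^4.
\end{equation}
By Landen's transformation, $\e/(1+\e)=\lambda(2it)$, so that
$$\frac\e{1+\e}=16q\prod_{n\geq1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8\leq16q\leq16q\prod_{n\geq1}\Big(\frac{1+q^{2n}}{1-q^{2n-1}}\Big)^8=\e.$$
In particular, $\ell=\frac12\log(1+1/\e)\geq L$. As $t\to\infty$ we have $\ell=L+O(\e)$, $16q=\e+O(\e^2)$ and $V=1-\e+O(\e^2)$. Therefore
$$w^{5/2}h(y)=\alpha\ell+\beta+(\gamma-\alpha)\e\ell+O(\e).$$
Comparison with \eqref{K2} shows that $K_n$ has $(\alpha,\beta,\gamma)=(1,-H_n,n^2+n+1)$. We obtain the following table.
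$$\begin{array}{l|ccc}
&\alpha&\beta&\gamma\\ \hline
U_1=(43K_4-21K_6)/22&1&-26/15&0\\
U_2=15K_4-26K_6+11K_8&0&143/56&0\\
U_3=K_6-K_4&0&-11/30&22
\end{array}$$

\begin{lemma}\label{compare}
Let $h$ be admissible. Then $\alpha\geq0$ and $\beta+\frac{26}{15}\alpha+\frac1{60}\gamma\leq0$. If $\gamma=0$, then
$$256\,A(t)\geq(\alpha L+\beta)/q\qquad\text{for all }t>0.$$
\end{lemma}

\begin{proof}
Since $A>0$, we have $\alpha\geq0$. Define $\mu$ by $\beta=-\frac{26}{15}\alpha-\frac{143}{56}\mu-\frac1{60}\gamma$. Then
$$K=\alpha U_1-\mu U_2+\tfrac\gamma{22}U_3$$
has the same coefficients $\alpha,\beta,\gamma$ as $h$.

\emph{Step 1: $h\geq K$ on $\R\setminus[0,1]$.} The function $D=(1-1/\zeta)^2(h-K)$ is holomorphic in $\Omega$. It is bounded near $0$ by Lemma \ref{expand}, and it tends to $0$ at $1$. By \eqref{K1} and \eqref{bvp}, $\re D(x)\geq w^7D(y)$ for $x\neq x_\tau$. At $x_\tau$ the polar part of $D$ is $ic/(\zeta-x_\tau)$ with $c\geq0$, whose real part is nonnegative above the slit and zero on it.

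For $\eta>0$ let $D_\eta=D+\eta K_4$. Then $\re D_\eta$ is bounded below, tends to $+\infty$ at $0$, and tends to $0$ at $1$. By \eqref{K1} and $K_4(y)>0$, for every $x\in(0,1)$,
$$\liminf_{\zeta\to x}\re D_\eta(\zeta)\geq w^7D_\eta(y).$$
Suppose that $\inf_\Omega\re D_\eta=-\delta<0$. By the minimum principle, the infimum is approached at some $x\in(0,1)$. This gives $-\delta\geq-w^7\delta$, which is absurd. Letting $\eta\to0$ proves the claim.

As $\zeta\downarrow1$, the function $h$ stays bounded, while $K_8\to+\infty$ faster than $|K_4|$ and $|K_6|$. Step 1 therefore forces $\mu\geq0$, which is the second assertion of the lemma.

\emph{Step 2: the case $\gamma=0$.} If $L\leq26/15$, then $\alpha L+\beta\leq0$ and there is nothing to prove. Let $L>26/15$. Then $16q<e^{-52/15}<1/30$ and $\e<1/29$. The product for $V$ gives
$$1-2\e\leq1-32q\leq V\leq\frac1{1+16q}\leq\frac{1+\e}{1+2\e}\leq1-\e+2\e^2.$$
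Put $J_i=w^{5/2}U_i(y)$. By Step 1 and \eqref{J}, $256\,qVA\geq\alpha J_1-\mu J_2$. So it suffices to prove
\begin{equation}\label{two}
J_1\geq V\big(L-\tfrac{26}{15}\big)\qquad\text{and}\qquad J_2\leq\tfrac{143}{56}V.
\end{equation}

Regard $J_2=15Q_4-26Q_6+11Q_8$ as a function of $r=1+2\e$. The recurrence $(2n+1)Q_n=Q_{n+1}'-Q_{n-1}'$ gives $J_2''=2145\,Q_6$. The expansion of $Q_6$ in powers of $1/r$ starts with $r^{-7}$ and has nonnegative coefficients. Since $J_2$ vanishes at infinity, $r^5J_2$ is nonincreasing. Its limit at $r=1$ is $143/56$, and $r^{-5}\leq1-2\e\leq V$. This proves the second inequality in \eqref{two}.

For the first, let $m=\ell-\frac{26}{15}\geq L-\frac{26}{15}>0$. By \eqref{K2},
\begin{align*}
J_1={}&m\big(1-\e-225\e^2-1330\e^3-2870\e^4-2646\e^5-882\e^6\big)\\
&+\tfrac{281}{20}\e-\tfrac{447}4\e^2-\tfrac{8309}6\e^3-\tfrac{23233}6\e^4-\tfrac{20727}5\e^5-\tfrac{7644}5\e^6.
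\end{align*}
For $\e<1/29$ this is at least $m(1-\e-275\e^2)+14\e-165\e^2$. Also,
$$\e m\leq\frac\e2\log\frac1{29\e}\leq\frac1{58e}<\frac1{150}.$$
Hence $J_1-Vm\geq\e(14-165\e-277\e m)>0$.
\end{proof}

\begin{lemma}\label{positive}
If $h$ is admissible and $\gamma=0$, then $p$ satisfies \eqref{goal}.
\end{lemma}

\begin{proof}
For $u>2$ this follows from \eqref{p}. For $t\in\R$ let $A_1(t)=(\alpha L+\beta)/(256q)$. By Lemmas \ref{expand} and \ref{compare}, $A-A_1$ is bounded and nonnegative on $(0,\infty)$, and $A_1\leq0$ for $L\leq26/15$. In particular, $A-A_1$ is positive for small $t>0$. For $u>2$ the integral $\int_0^\infty A_1e^{-\pi tu}dt$ is a rational function of $u$. For $u<2$ the same rational function equals $-\int_{-\infty}^0A_1e^{-\pi tu}dt$. Analytic continuation of \eqref{p} gives, for $0<u<2$,
$$p=(1-\cos\pi u)\Big(\int_0^\infty(A-A_1)e^{-\pi tu}dt-\int_{-\infty}^0A_1e^{-\pi tu}dt\Big)>0.$$
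The bracket is $O(1/u)$ as $u\to0$, so $p(0)=0$. The Leech lattice has no vectors with $u=2$, and \eqref{goal} follows.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{t4} for $d=24$]
The function $h_\tau$ is bounded near $0$ and positive on the negative axis. So $\alpha(h_\tau)=0$ and $\beta(h_\tau)\geq0$, and Lemma \ref{compare} gives $\gamma(h_\tau)\leq0$.

We claim that $\gamma(h_\infty)>0$. If not, then, since $\gamma(K_4)=21$, there is $\kappa_2\geq0$ such that $h=h_\infty+\kappa_2K_4$ has $\gamma=0$. By Lemma \ref{positive}, the corresponding $p$ vanishes on $\Lambda$ and has $\widehat p(0)>0$. Since $\kappa=0$ and $B^\circ\leq B$, Lemma \ref{fourier} shows that $\widehat p\geq0$ on $\Lambda\setminus\{0\}$. This contradicts $\sum_\Lambda p=\sum_\Lambda\widehat p$.

Hence there is $\kappa_1\geq0$ such that $h=h_\tau+\kappa_1h_\infty$ has $\gamma=0$. This function has $\kappa=1$ and $\kappa_2=0$, and Lemma \ref{positive} gives \eqref{goal}.
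\end{proof}

\end{document}
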